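# The second term in the von Kármán limit of plates with residual strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka, Mahadevan and Pakzad showed that the minimal three-dimensional energy of a prestrained plate of thickness $h$ is $mh^4+o(h^4)$, where $m$ is the minimum of a von Kármán functional. We prove the sharp error bound $O(h^5)$ and identify the coefficient of $h^5$ as a second Γ-limit. It is the sum of a transverse-shear term and an edge-layer term. The result concerns global minimizers and needs no isotropy, smallness, uniqueness or nondegeneracy. We also obtain a corrector for the strain and show that some von Kármán minimizers are not limits of three-dimensional minimizers. Finally, for prestrain of size $h^\gamma$, we extend the known Γ-limit from $1<\gamma<2$ to $2/3<\gamma<2$, answering a question of Lewicka, Ochoa and Pakzad.

## 1. Introduction

### 1.1 Setting

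Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary. Put $I=(-\frac12,\frac12)$ and $D=\Omega\times I$, with points $(x,t)$. The operators $\nabla$ and $\operatorname{div}$ act in $x$, and $\nabla_hy=(\nabla y\,|\,h^{-1}\partial_ty)$. We write $U=(U',U_3)$ for vectors, and $F_\parallel$ for the upper left $2\times2$ block of a matrix. Planar vectors and matrices are padded with zeros when needed.

As in [11], the density $W$ is $C^2$ near $SO(3)$ and satisfies
$$W(RF)=W(F),\qquad W(R)=0\quad(R\in SO(3)),\qquad W\ge c_0\operatorname{dist}^2(\cdot,SO(3)).$$
Let $Q_3(A)=D^2W(\mathrm{Id})(A,A)$. On symmetric matrices write $Q_3(A)=\mathbb CA:A$ and $Q^*(A)=\mathbb C^{-1}A:A$. Put
$$\omega(r)=\sup_{0<|A|\le r}|A|^{-2}\,\big|W(\mathrm{Id}+A)-\tfrac12Q_3(A)\big|.$$
Then $\omega(r)\to0$ as $r\to0$, and $\omega(r)=O(r)$ if $W$ is $C^3$ near $SO(3)$.

The growth tensor is $a^h=\mathrm{Id}+h^2P(x,t)$. Here $P$ is measurable, and $P(\cdot,t)$ is bounded in each $C^k(\overline\Omega)$ uniformly in $t$. The case treated in [11] is $P=\epsilon_g(x)+t\kappa_g(x)$. For $y\in H^1(D;\mathbb R^3)$ define
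$$F=\nabla_hy\,(a^h)^{-1},\qquad G=h^{-2}\big(\sqrt{F^TF}-\mathrm{Id}\big),\qquad E^h(y)=h^{-4}\int_DW(F).$$
Thus $E^h=h^{-4}I^h_W$ in the notation of [11]. The scaled displacement $U$ is defined by
$$y=(x+h^2U',\ ht+hU_3).$$
We call $y$ *normalized* if $\int_DU=0$ and $\int_D\nabla_hy$ is symmetric positive definite.

For $z=(w,v)\in H^1(\Omega;\mathbb R^2)\times H^2(\Omega)$ put
$$U_z=(w-t\nabla v,\ v),\qquad A_z=\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v-t\nabla^2v-\operatorname{sym}P_\parallel .$$
For a symmetric $2\times2$ matrix $A$, let $\hat A$ minimize $Q_3$ among symmetric matrices with $\hat A_\parallel=A$. Then $\mathbb C_2A:=\mathbb C\hat A$ has zero third row and column. Put $Q_2(A)=Q_3(\hat A)$. The von Kármán energy and the associated stresses are
$$\mathcal I(z)=\frac12\int_DQ_2(A_z),\qquad \sigma_z=\mathbb C_2A_z,\qquad N=\int_I\sigma_z\,dt,\qquad M=\int_It\sigma_z\,dt .$$
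For $P=\epsilon_g+t\kappa_g$, this is the functional $\mathcal I_g$ of [11].

Let $m=\min\mathcal I$. Let $\mathcal M$ be the set of minimizers for which $w$, $\operatorname{skew}\nabla w$, $v$ and $\nabla v$ have mean zero. This normalization only removes the invariances of $\mathcal I$.

### 1.2 Previous results

Friesecke, James and Müller [8] proved that $E^h$ Γ-converges to $\mathcal I$ when $P=0$. Lewicka, Mahadevan and Pakzad [11] proved it for $P=\epsilon_g+t\kappa_g$. Later work treats general dependence on the thickness variable [6, 10, 17], other scalings [9], and variable thickness or incompressibility [13]. These results identify a leading term and give no rate.

Monneau [14] obtained a convergence rate for equilibria of a laterally periodic St Venant–Kirchhoff plate under sufficiently small loads. Edge layers and expansions are well understood in the *linear* theories [2, 5, 7]. I know of no earlier rate, or next-order Γ-limit, for global minimizers of the nonlinear problem above.

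For the larger prestrain
$$a^h=\mathrm{Id}+h^\gamma\epsilon_g+h^{\gamma/2}x_3\kappa_g,\qquad x_3=ht,\quad 0<\gamma<2,\tag{1}$$
Lewicka, Ochoa and Pakzad [12] proved compactness and a lower bound. They proved the matching upper bound for $1<\gamma<2$. For $\gamma\le1$ they needed a star-shaped domain and constant positive linearized curvature. At the end of their introduction they single out $2/3<\gamma\le1$ as the next open range.

### 1.3 New results

Let $s$ be arclength on $\partial\Omega$, $\tau$ the unit tangent, $n$ the outer normal and $\nu=-n$. Put $\Pi=\partial\Omega\times(0,\infty)\times I$, with points $(s,r,t)$. For $\eta:\Pi\to\mathbb R^3$ let
$$\mathcal D\eta=\operatorname{sym}(\partial_r\eta\otimes\nu+\partial_t\eta\otimes e_3).$$

Elements of $\mathcal M$ belong to $H^5$ (Lemma 6). The plate theory leaves a residual traction $g_z=\sigma_zn$ on the lateral face. Define its *edge energy* by
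$$\mathcal B(z)=\sup_{\eta\in C_c^\infty(\overline\Pi;\mathbb R^3)}\Big\{-\int_{\partial\Omega\times I}g_z\cdot\eta|_{r=0}-\frac12\int_\Pi Q_3(\mathcal D\eta)\Big\}.\tag{2}$$
Define the warping $d=d_z:D\to\mathbb R^3$ by $d(x,0)=0$ and
$$\partial_td_\alpha=2(\hat A_z+\operatorname{sym}P)_{\alpha3}\quad(\alpha=1,2),\qquad \partial_td_3=(\hat A_z+P)_{33}-\tfrac12|\nabla v|^2 .$$
The second limit functional is
$$\mathcal J(z)=\int_D\sigma_z:\nabla d_z'-\mathcal B(z).$$

**Theorem 1.**

(a) For small $h$, $\ |\inf E^h-m|\le C\big(h+\omega(Ch^2)\big)$.

Assume moreover that $\omega(r)=o(r^{1/2})$, as is the case when $W$ is $C^3$ near $SO(3)$. Then:

(b) If $y^h$ are normalized and $E^h(y^h)\le m+Ch$, then a subsequence satisfies $U^h\rightharpoonup U_z$ in $H^1(D)$ with $z\in\mathcal M$. Along any such subsequence,
$$\liminf h^{-1}\big(E^h(y^h)-m\big)\ge\mathcal J(z).$$

(c) For each $z\in\mathcal M$ there are normalized $y^h$ with $U^h\to U_z$ in $H^1(D)$ and $h^{-1}(E^h(y^h)-m)\to\mathcal J(z)$.

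(d) Consequently,
$$\inf I^h_W=m\,h^4+\Big(\min_{\mathcal M}\mathcal J\Big)h^5+o(h^5).$$
If $y^h$ are normalized and $E^h(y^h)\le\inf E^h+o(h)$, then every limit $z$ minimizes $\mathcal J$ on $\mathcal M$.

This is a development by Γ-convergence in the sense of [1].

To describe the strain, use coordinates $(s,\varrho)$, where $\varrho=\operatorname{dist}(x,\partial\Omega)$, in a fixed thin collar of $\partial\Omega$. There $dx=j\,ds\,d\varrho$, with $j=1-k(s)\varrho\in[\frac12,2]$ and $k$ the curvature. For a field $T$ on $\Pi$, put $T^h=j^{-1}T(s,\varrho/h,t)$ in the collar and $T^h=0$ elsewhere. Let $T_z\in L^2(\Pi)$ be the stress of problem (2), constructed in Lemma 7.

**Theorem 2.** Let $\omega(r)=o(r^{1/2})$. Suppose $y^h$ are normalized, $E^h(y^h)\le\inf E^h+o(h)$ and $U^h\rightharpoonup U_z$. Then there are $z_h\to z$ in $C^3(\overline\Omega)$ with $\mathcal I(z_h)=m+o(h)$ and
$$\|G^h-\hat A_{z_h}-\mathbb C^{-1}T_z^h\|_{L^2(D)}=o(h^{1/2}).$$
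Suppose also that $\mathcal I(\tilde z)-m\ge c\|A_{\tilde z}-A_z\|_{L^2}^2$ for all $\tilde z$ near $z$ in $H^1\times H^2$, with some $c>0$. Then one can take $z_h=z$, and
$$\frac1{2h}\int_DQ_3(G^h-\hat A_z)\to\mathcal B(z).$$

**Corollary 3.** Let $\omega(r)=o(r^{1/2})$, $Q_3(A)=2\mu|\operatorname{sym}A|^2+\lambda(\operatorname{tr}A)^2$ and $P=\epsilon_g+t\kappa_g$. Put $\ell_\alpha=(\epsilon_g)_{\alpha3}+(\epsilon_g)_{3\alpha}$. Then, with $\zeta$ the Riemann zeta function,
$$\mathcal J(z)=\int_\Omega M:\nabla\ell-\frac{31\,\zeta(5)}{2\pi^5}\,\mu\int_{\partial\Omega}\big(\tau\cdot(\nabla^2v+\operatorname{sym}\kappa_g)\,n\big)^2ds .$$
There are such data for which the rate $h$ for the energy and the rate $h^{1/2}$ for the strain are attained. There are also such data for which $\mathcal J$ is not constant on $\mathcal M$.

**Theorem 4.** Let $\Omega$ be a bounded simply connected Lipschitz domain. Let $a^h$ be given by (1), with smooth $\epsilon_g,\kappa_g$ and $2/3<\gamma<2$. Then $h^{-2-\gamma}I_W^h$ Γ-converges, in the sense of [12, Theorems 1.1 and 1.2], to the functional equal to
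$$\frac1{24}\int_\Omega Q_2\big(\nabla^2v+\operatorname{sym}(\kappa_g)_\parallel\big)\quad\text{if }v\in H^2\text{ and }\det\nabla^2v=-\operatorname{curl}^T\operatorname{curl}(\epsilon_g)_\parallel,$$
and to $+\infty$ otherwise.

I make no claim for $\gamma\le2/3$.

**Method.** The main difficulty is the lower bound in Theorem 1. A low-energy deformation is only in $H^1$, and its distance from $\mathcal M$ has no a priori rate. We therefore compare it with the minimizer of a von Kármán functional penalized by the $L^2$ distance to the given deformation. This competitor is regular, and the penalty compensates for the nonconvexity of $\mathcal I$. Its stress, corrected at the edge, gives a dual lower bound. Dual bounds for linear plates go back to Morgenstern [15]. Penalizing to obtain a regular competitor is in the spirit of Cicalese and Leonardi [4].

## 2. Three lemmas

We write $\|\cdot\|_q$ for $L^q$ norms, and $O_q(a)$ for a function whose $L^q$ norm is at most $Ca$. With $H=\nabla_hy-\mathrm{Id}$,
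$$H=\begin{pmatrix}h^2\nabla U'&h\,\partial_tU'\\ h\,\nabla U_3^T&\partial_tU_3\end{pmatrix}.$$
Put $L_hU=h^{-2}\operatorname{sym}H$. Its blocks are $\operatorname{sym}\nabla U'$, $\frac1{2h}(\partial_tU'+\nabla U_3)$ and $h^{-2}\partial_tU_3$. In particular $|\operatorname{sym}\nabla_{x,t}U|\le|L_hU|$ for $h\le1$. For $p\in\mathbb R^2$ let
$$\Theta(p)=\tfrac12\big(p\otimes p+|p|^2e_3\otimes e_3\big).$$

**Lemma 5 (kinematics).** Let $E^h(y)\le K$ with $h$ small. A rigid motion makes $y$ normalized. For normalized $y$ there is $p\in H^1(\Omega;\mathbb R^2)$ such that, with constants depending on $K$,
$$\|U\|_{H^1(D)}+\|L_hU\|_2+\|G\|_2+\|p\|_{H^1}\le C,\tag{3}$$
$$\nabla U_3=p+O_2(h),\qquad \partial_tU'=-p+O_2(h),\tag{4}$$
$$G+\operatorname{sym}P=L_hU+\Theta(p)+O_{7/5}(h^{6/7}),\tag{5}$$
$$(G+\operatorname{sym}P)_\parallel=\operatorname{sym}\nabla U'+\tfrac12\nabla U_3\otimes\nabla U_3+O_1(h^2).\tag{6}$$

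*Proof.* Since $\operatorname{dist}(F,SO(3))\ge h^2|G|$, we have $\|G\|_2\le C$. Also $\|\operatorname{dist}(\nabla_hy,SO(3))\|_2\le Ch^2$. The rigidity estimate for plates ([8, Theorem 6], or [11, Theorem 1.6] with $a^h=\mathrm{Id}$) then gives $R\in H^1(\Omega;SO(3))$ with
$$\nabla_hy=R(\mathrm{Id}+h^2Y),\qquad \|Y\|_2\le C,\qquad\|\nabla R\|_2\le Ch .$$
By Poincaré's inequality the mean of $\nabla_hy$ lies within $Ch$ of $SO(3)$. Its polar decomposition gives the normalizing rotation.

After normalization, $Z=R-\mathrm{Id}$ satisfies $\|Z\|_{H^1}\le Ch$. Hence $Z=O_q(h)$ for all $q<\infty$. Since $\operatorname{sym}Z=-\frac12Z^TZ$,
$$L_hU=-\tfrac1{2h^2}Z^TZ+\operatorname{sym}(RY)=O_2(1).\tag{7}$$
Both $U$ and $\operatorname{skew}\nabla_{x,t}U$ have mean zero, so Korn's inequality bounds $U$ in $H^1(D)$.

Set $p=h^{-1}(Z_{31},Z_{32})$. The relations $H=Z+O_2(h^2)$ and $\operatorname{sym}Z=O_2(h^2)$ give (3) and (4). Since $H_\parallel=O_2(h^2)$, they also give
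$$Z=h(e_3\otimes p-p\otimes e_3)+O_2(h^2).$$
Insert this into (7) and use Hölder's inequality with $\frac12+\frac3{14}=\frac57$. We get
$$L_hU=-\Theta(p)+\operatorname{sym}Y+O_{7/5}(h).\tag{8}$$

Next, $R^TF=\mathrm{Id}+h^2\tilde Y$ with $\tilde Y=Y-P+O_2(h^2)$. For every matrix $B$,
$$\Big|\sqrt{(\mathrm{Id}+B)^T(\mathrm{Id}+B)}-\mathrm{Id}-\operatorname{sym}B\Big|\le C\min(|B|,|B|^2)\le C|B|^{10/7}.$$
Hence $G+\operatorname{sym}P-\operatorname{sym}Y$ is both $O_{7/5}(h^{6/7})$ and $O_1(h^2)$. The first bound and (8) give (5). The second gives (6), on taking the in-plane block of
$$\operatorname{sym}Y+\tfrac{h^2}2Y^TY=\tfrac1{2h^2}\big(\nabla_hy^T\nabla_hy-\mathrm{Id}\big)=L_hU+\tfrac1{2h^2}H^TH.\qquad\square$$

**Lemma 6 (penalized minimizers).** Let $\Lambda\ge0$ and $V\in H^1(\Omega)$. The functional $\mathcal I(z)+\frac\Lambda2\|v-V\|_2^2$ has minimizers. Each minimizer $z$ is bounded in $H^5$ in terms of $\Lambda$, $\|V\|_{H^1}$ and $\|z\|_{H^1\times H^2}$. It satisfies
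$$\operatorname{div}N=0\ \text{ in }\Omega,\qquad Nn=0,\quad M_{nn}=0\ \text{ on }\partial\Omega,\tag{9}$$
and, for all $\psi\in H^1(\Omega)$,
$$\int_\Omega(N\nabla v+\operatorname{div}M)\cdot\nabla\psi+\int_{\partial\Omega}\partial_s(M_{n\tau})\,\psi=\Lambda\int_\Omega(V-v)\psi .\tag{10}$$

*Proof.* Existence follows from the direct method and Korn's inequality, after factoring out the invariances. For suitable smooth $P_0,P_1$,
$$N=\mathbb C_2\big(\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v-P_0\big),\qquad M=-\tfrac1{12}\mathbb C_2(\nabla^2v+P_1).$$
The Euler–Lagrange equations are
$$\int_\Omega N:\nabla\tilde w=0,\qquad \int_\Omega \big(N\nabla v\cdot\nabla\psi-M:\nabla^2\psi\big)=\Lambda\int_\Omega(V-v)\psi$$
for all $\tilde w\in H^1$ and $\psi\in H^2$.

We use the standard regularity theorem for natural boundary conditions [16, Chapter 4]. Let $a$ be a form with smooth coefficients that is coercive on $H^l(\Omega)$ modulo $L^2$. Suppose that $a(u,\psi)=\sum_{|\alpha|\le l}\int f_\alpha\partial^\alpha\psi$ for all $\psi\in H^l$, with $f_\alpha\in H^{\max(0,k+|\alpha|-l)}$. Then $u\in H^{l+k}$, with the corresponding estimate.

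We have $\nabla v\otimes\nabla v\in W^{1,3/2}\subset H^{1/2}$. Interpolating between $k=0$ and $k=1$ in the first equation gives $N\in H^{1/2}\subset L^4$. So $N\nabla v\in L^2$, and the second equation gives $v\in H^3$. Since $H^2$ is an algebra, we obtain in turn $w\in H^3$, $v\in H^5$ and $w\in H^5$.

Integration by parts now gives (9), and (10) for $\psi\in H^2$. Density extends (10) to $H^1$. $\square$

Let $z$ be as in Lemma 6. Then $\sigma_z(\cdot,t)$ and $d_z(\cdot,t)$ are bounded in $H^3\subset C^1$, uniformly in $t$. Put
$$\bar U=(w-t\nabla v+hd',\ v+h^2d_3).$$
The definition of $d$ gives, uniformly on $D$,
$$L_h\bar U+\Theta(\nabla v)=\hat A_z+\operatorname{sym}P+O(h).\tag{11}$$
The in-plane block of the remainder in (11) is exactly $h\operatorname{sym}\nabla d'$.

By (9), $g=g_z$ satisfies $\int_Ig\,dt=0$ and $\int_It\,g\cdot n\,dt=0$. So there are functions $\alpha,\beta$ on $\partial\Omega\times I$ with
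$$\alpha_{tt}=g\cdot n,\qquad\beta_t=g\cdot\tau,\qquad \alpha=\alpha_t=\beta=0\ \text{ at }t=\pm\tfrac12 .$$
Fix $\chi=\chi(r)\in C_c^\infty([0,1))$ equal to $1$ near $0$. Define a symmetric field $T_0=T_0[z]$ on $\Pi$ by its components in the frame $(\nu,\tau,e_3)$:
$$T_{\nu\nu}=-\chi\alpha_{tt},\quad T_{\nu3}=\chi'\alpha_t,\quad T_{33}=-\chi''\alpha,\quad T_{\nu\tau}=\chi\beta_t,\quad T_{3\tau}=-\chi'\beta,\quad T_{\tau\tau}=0 .$$
It satisfies $\partial_rT_0\nu+\partial_tT_0e_3=0$. Moreover $T_0e_3=0$ at $t=\pm\frac12$, and $T_0\nu=g$ at $r=0$.

Let $\mathcal S$ be the space of symmetric fields $S\in C_c^\infty(\Pi)$ with $\partial_rS\nu+\partial_tSe_3=0$. Every $T\in T_0+\mathcal S$ has bounded support, and $T$ and $\partial_sT$ are bounded. For each $s$ and each $H^1$ function $\psi(r,t)$, integration by parts gives the first identity in
$$\iint T:\mathcal D\psi\,dr\,dt=-\int_Ig\cdot\psi|_{r=0}\,dt,\qquad\iint T_{3\tau}\,dr\,dt=-M_{n\tau}.\tag{12}$$
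The second identity is the case $\psi=t\tau$.

**Lemma 7 (duality).** Let $T_z$ minimize $\int_\Pi Q^*(T)$ over the $L^2$ closure of $T_0+\mathcal S$. Then
$$\mathcal B(z)=\frac12\int_\Pi Q^*(T_z)=\inf_{S\in\mathcal S}\frac12\int_\Pi Q^*(T_0+S).$$

*Proof.* By (12), the expression in braces in (2) equals
$$\frac12\int_\Pi Q^*(T_z)-\frac12\int_\Pi Q_3(\mathcal D\eta-\mathbb C^{-1}T_z).$$
By minimality, $\mathbb C^{-1}T_z\perp\mathcal S$. So it suffices to show that every symmetric $A\in L^2(\Pi)$ orthogonal to $\mathcal S$ is a limit of fields $\mathcal D\eta$ with $\eta\in C_c^\infty(\overline\Pi)$.

In the frame $(\nu,\tau,e_3)$ the operator $\mathcal D$ does not depend on $s$. Expanding in a smooth orthonormal basis of $L^2(\partial\Omega)$, we may therefore work on the half-strip $(0,\infty)\times I$.

Test $A$ against multiples of $\tau\otimes\tau$, against fields given by stream functions, and against fields given by Airy functions. We find that $A_{\tau\tau}=0$, that $(A_{\nu\tau},A_{3\tau})$ is curl free, and that the $(\nu,e_3)$ block satisfies Saint-Venant's condition. By the $L^2$ versions of the Poincaré and Saint-Venant lemmas [3], $A=\mathcal D\psi$ with $\psi\in H^1((0,L)\times I)$ for every $L$.

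By the inequalities of Korn and Poincaré, there is an affine $\psi_L$ with $\mathcal D\psi_L=0$ and
$$\|\psi-\psi_L\|_{L^2((L,L+1)\times I)}\le C\|A\|_{L^2((L,L+1)\times I)}.$$
Cut off $\psi-\psi_L$ between $r=L$ and $r=L+1$. The resulting strains converge to $A$ in $L^2$ as $L\to\infty$. Smooth approximation in $H^1$ finishes the proof. $\square$

For $S\in\mathcal S$ put
$$\mathcal J_S(z)=\int_D\sigma_z:\nabla d_z'-\frac12\int_\Pi Q^*(T_0[z]+S).$$
Then $\mathcal J=\sup_S\mathcal J_S$. Each $\mathcal J_S$ is continuous under $C^3$ convergence of $z$.

## 3. The quantitative lower bound

**Proposition 8.** Fix $K$. For small $h$, one can associate with each normalized $y$ satisfying $E^h(y)\le K$ a pair $z$ that satisfies (9), is bounded in $H^5$ in terms of $K$, and has the following property.

Let $S\in\mathcal S$ and $T=T_0[z]+S$. Put $V=\int_IU_3\,dt$ and
$$\mathcal R=\|G-\hat A_z-\mathbb C^{-1}T^h\|_2,\qquad X=\mathcal R+\|V-v\|_2+h^{5/7}.$$
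Then for $h<h_0(K,S)$,
$$E^h(y)\ge\mathcal I(z)+h\mathcal J_S(z)+cX^2-C\big(h^{8/7}+\omega(Ch^2)\big),\tag{13}$$
$$\|U-U_z\|_{W^{1,7/5}(D)}\le CX.\tag{14}$$
Here $c=c(K)>0$ and $C=C(K,S)$.

*Proof.* A constant $\Lambda\ge1$, depending on $K$ but not on $S$, will be fixed in Step 6. Generic constants $C$ may depend on $K$, $\Lambda$ and $S$. The constants called $C_1$ and $C_\delta$ do **not** depend on $\Lambda$ or $S$.

**Step 1: the competitor.** Let $z$ minimize $\mathcal I+\frac\Lambda2\|v-V\|_2^2$, with $w$ and $\operatorname{skew}\nabla w$ of mean zero. Write $\sigma=\sigma_z$.

Let $\tilde V$ minimize $\|\nabla\tilde V-p\|_2$ among functions with the same mean as $V$. Regularity for the Neumann problem gives $\|\tilde V\|_{H^2}\le C(K)$. By (4), $\|\tilde V-V\|_2\le C(K)h$. Comparing $z$ with $(0,\tilde V)$, we find for $h^2\Lambda\le1$ that
$$\|\sigma\|_2\le C_1(K),\qquad \|z\|_{H^1\times H^2}\le C.\tag{15}$$
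Lemma 6 then bounds $z$ in $H^5$. In particular $X\le C$.

Define
$$\varphi=U-\bar U,\qquad f=V-v,\qquad\xi=p-\nabla v,\qquad\Delta=G-\hat A_z .$$
By (3) and (4), $\|\xi\|_{H^1}\le C$ and
$$\nabla\varphi_3,\ \nabla f,\ -\partial_t\varphi'\quad\text{all equal}\quad\xi+O_2(h).\tag{16}$$
Since $\partial_tU_3=O_2(h^2)$, we also have $\varphi_3-f=O_2(h^2)$.

The following trace inequalities hold uniformly for $\varrho$ in the collar:
$$\int_{\partial\Omega}|u(s,\varrho)|\,ds\le C\|u\|_{W^{1,1}(\Omega)},\qquad\int_{\partial\Omega}|u(s,\varrho)|^2ds\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}.\tag{17}$$
The second one gives
$$\|\varphi_3-f\|_{L^2(D)}+\|\varphi_3-f\|_{L^2(\partial\Omega\times I)}\le Ch^{3/2}.\tag{18}$$
Finally, (5), (6) and (11) give
$$\Delta=L_h\varphi+\Theta(p)-\Theta(\nabla v)+O_{7/5}(h^{6/7}),\tag{19}$$
$$\Delta_\parallel=\operatorname{sym}\big(\nabla\varphi'+\nabla v\otimes\nabla\varphi_3+h\nabla d'\big)+\tfrac12\nabla\varphi_3\otimes\nabla\varphi_3+O_1(h^2).\tag{20}$$

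**Step 2: $X$ controls $\varphi$.** The field $T^h$ is bounded and supported in $D_h=\{\varrho\le Ch\}\times I$, a set of measure $O(h)$. Hence
$$\|\Delta\|_{7/5}\le|\Omega|^{3/14}\mathcal R+Ch^{5/7}.$$
Let
$$\theta=12\int_It\varphi'\,dt=\int_I6\big(\tfrac14-t^2\big)\partial_t\varphi'\,dt .$$
By (16), $\theta=-\nabla f+O_2(h)$. The $\Theta$ terms in (19) do not depend on $t$, so
$$\operatorname{sym}\nabla\theta=12\int_It\Delta_\parallel\,dt+O_{7/5}(h^{6/7}).$$

The embedding $W^{1,7/5}(\Omega)\subset L^4(\Omega)$ is compact. So Korn's inequality in $L^{7/5}$ and Ehrling's lemma give, for every $\delta>0$,
$$\|\theta\|_4\le\delta\|\operatorname{sym}\nabla\theta\|_{7/5}+C_\delta\|\theta\|_{H^{-1}}.$$
After renaming $\delta$, this yields
$$\|\theta\|_4\le\delta\mathcal R+C_\delta\|f\|_2+Ch^{5/7},\qquad C_\delta=C_\delta(\Omega).\tag{21}$$

In particular $\|\xi\|_2\le CX$. Since $p$ and $\nabla v$ are bounded in $L^{14/3}$, (19) gives $\|L_h\varphi\|_{7/5}\le CX$. By the normalizations and (16), the means of $\varphi$ and $\operatorname{skew}\nabla_{x,t}\varphi$ are $O(X)$. Korn's inequality on $D$ now gives
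$$\|L_h\varphi\|_{7/5}+\|\varphi\|_{W^{1,7/5}(D)}\le CX.\tag{22}$$
This proves (14). Also, (16) and (17) give
$$\int_{D_h}\big(|\xi|+|\xi|^2+|\nabla\varphi_3|\big)\le C\big(hX^{1/2}+h^{3/2}\big).\tag{23}$$

**Step 3: a pointwise dual bound.** Put $\Sigma=\sigma+T^h$, a uniformly bounded field. We claim that for small $h$,
$$h^{-4}W(F)\ge\Sigma:G-\tfrac12Q^*(\Sigma)+\tfrac{c_0}2|G-\mathbb C^{-1}\Sigma|^2-C\omega(Ch^2).\tag{24}$$
Choose $L$ large in terms of $\|\Sigma\|_\infty$. There are three cases.

- If $|G|\ge L$, then (24) follows from $h^{-4}W(F)\ge c_0|G|^2$.
- If $|G|<L$ and $\det F\le0$, then $W(F)\ge c_0$, which suffices for small $h$.
- If $|G|<L$ and $\det F>0$, then $W(F)=W(\mathrm{Id}+h^2G)$. So $h^{-4}W(F)\ge\frac12Q_3(G)-L^2\omega(Lh^2)$. Now use $\frac12Q_3\ge c_0|\cdot|^2$ on symmetric matrices, together with
$$\tfrac12Q_3(G)=\Sigma:G-\tfrac12Q^*(\Sigma)+\tfrac12Q_3(G-\mathbb C^{-1}\Sigma).$$

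Insert $G=\mathbb C^{-1}\sigma+\Delta$ into (24) and integrate. The cross terms between $\sigma$ and $T^h$ cancel, and we obtain
$$E^h(y)\ge\mathcal I(z)-\frac h2\int_\Pi Q^*(T)+\int_D(\sigma+T^h):\Delta+\frac{c_0}2\mathcal R^2-C\big(h^2+\omega(Ch^2)\big).\tag{25}$$

**Step 4: the work of $\sigma$.** Let $q(x,t)=-\int_{-1/2}^t\operatorname{div}\sigma\,dt'$. By (9), $q=0$ at $t=\pm\frac12$, and $\int_Iq\,dt=\operatorname{div}M$. Integrate by parts in $x$ and then in $t$:
$$\int_D\sigma:\nabla\varphi'=\int_{\partial\Omega\times I}g\cdot\varphi'-\int_Dq\cdot\partial_t\varphi'=\int_{\partial\Omega\times I}g\cdot\varphi'+\int_Dq\cdot\nabla\varphi_3+O(hX).$$
The last step uses $\|\partial_t\varphi'+\nabla\varphi_3\|_1\le ChX$, which follows from (22).

The field $q+\sigma\nabla v$ is bounded in $H^2(\Omega)$, uniformly in $t$. Integration by parts and (18) therefore give
$$\int_D(q+\sigma\nabla v)\cdot\nabla\varphi_3=\int_\Omega(\operatorname{div}M+N\nabla v)\cdot\nabla f+O(h^{3/2}).$$
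Use (20), and (10) with $\psi=f$. Since $\sigma e_3=0$,
$$\begin{aligned}\int_D\sigma:\Delta={}&h\int_D\sigma:\nabla d'+\Lambda\|f\|_2^2+\frac12\int_D\sigma:\nabla\varphi_3\otimes\nabla\varphi_3\\&+\int_{\partial\Omega\times I}g\cdot\varphi'-\int_{\partial\Omega}\partial_s(M_{n\tau})f+O(hX+h^{3/2}).\end{aligned}\tag{26}$$

**Step 5: the work of $T^h$.** We have $\|T^h\|_{7/2}\le Ch^{2/7}$ and $|\Theta(p)-\Theta(\nabla v)|\le C(|\xi|+|\xi|^2)$. So (19) and (23) give
$$\int_DT^h:\Delta=\int_DT^h:L_h\varphi+O(hX^{1/2}+h^{8/7}).$$

Put $\psi=(\varphi',h^{-1}\varphi_3)$. In the variables $(s,r,t)$, with $\varrho=hr$,
$$L_h\varphi=\operatorname{sym}\nabla_h\psi=h^{-1}\mathcal D\psi+j^{-1}\operatorname{sym}(\partial_s\psi\otimes\tau),\qquad dx=hj\,ds\,dr .$$
Use (12), recall that $g\cdot e_3=0$, and integrate by parts in $s$:
$$\int_DT^h:L_h\varphi=-\int_{\partial\Omega\times I}g\cdot\varphi'-\int_\Pi\partial_s(j^{-1}T\tau)\cdot(h\varphi',\varphi_3).$$
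On the support of $T$, both $j-1$ and $\partial_sj$ are $O(h)$. By (17) and (22), the last integral equals
$$\int_\Pi\partial_s(T_{3\tau})\,\varphi_3(s,hr,t)+O(hX).$$
Replace $\varphi_3(s,hr,t)$ first by $\varphi_3(s,0,t)$ and then by $f(s,0)$. By (23) and (18), this costs $O(hX^{1/2}+h^{3/2})$. The second identity in (12) then gives
$$\int_DT^h:\Delta=-\int_{\partial\Omega\times I}g\cdot\varphi'+\int_{\partial\Omega}\partial_s(M_{n\tau})f+O(hX^{1/2}+h^{8/7}).\tag{27}$$
The boundary terms in (26) and (27) cancel.

**Step 6: choice of $\Lambda$.** We have $\nabla\varphi_3=-\theta+O_2(h)$. By (15) and (21),
$$\frac12\int_D\sigma:\nabla\varphi_3\otimes\nabla\varphi_3\ge-\frac{C_1}2\|\theta\|_4^2-ChX\ge-\frac{3C_1}2\big(\delta^2\mathcal R^2+C_\delta^2\|f\|_2^2\big)-C(hX+h^{10/7}).$$
Choose $\delta$ with $\frac32C_1\delta^2\le c_0/4$, and then set $\Lambda=1+\frac32C_1C_\delta^2$. This is not circular, because $C_1$ and $C_\delta$ are independent of $\Lambda$. Combining (25)–(27),
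$$E^h(y)\ge\mathcal I(z)+h\mathcal J_S(z)+\tfrac{c_0}4\mathcal R^2+\|f\|_2^2-C\big(hX^{1/2}+h^{8/7}+\omega(Ch^2)\big).$$
By Young's inequality, $hX^{1/2}\le\varepsilon X^2+C(\varepsilon)h^{4/3}$ for every $\varepsilon>0$. This gives (13). $\square$

## 4. Proofs of Theorems 1 and 2

### The upper bound

Fix $z\in\mathcal M$ and $\eta\in C_c^\infty(\overline\Pi;\mathbb R^3)$. Lemma 6 applies with $\Lambda=0$. Put
$$y=(x+h^2\bar U',\ ht+h\bar U_3)+h^3\eta(s,\varrho/h,t).$$
Uniformly on $D$,
$$H=h(e_3\otimes\nabla v-\nabla v\otimes e_3)+O(h^2),\qquad G+\operatorname{sym}P=L_hU+\tfrac1{2h^2}H^TH+O(h^2).$$
By (11), the difference $\Delta=G-\hat A_z$ satisfies
$$\Delta=\mathcal D\eta+O(h),\qquad\Delta_\parallel=(\mathcal D\eta)_\parallel+h\operatorname{sym}\nabla d'+O(h^2)+O(h)\mathbf 1_{\{\varrho\le Ch\}}.$$
Here $\mathcal D\eta$ is evaluated at $(s,\varrho/h,t)$. Since $G$ is bounded and $\det F>0$,
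$$E^h(y)=m+\int_D\sigma_z:\Delta+\frac12\int_DQ_3(\Delta)+O(\omega(Ch^2)).$$
Because $\sigma_ze_3=0$, we have $\int_0^\infty\sigma_z|_{\partial\Omega}:\mathcal D\eta\,dr=g_z\cdot\eta|_{r=0}$. Therefore
$$E^h(y)=m+h\Big(\int_D\sigma_z:\nabla d'+\int_{\partial\Omega\times I}g_z\cdot\eta|_{r=0}+\frac12\int_\Pi Q_3(\mathcal D\eta)\Big)+O\big(h^2+\omega(Ch^2)\big).\tag{28}$$

Clearly $U\to U_z$ in $H^1(D)$. The mean of $H$ is $O(h^2)$, and the mean of $\operatorname{skew}H_\parallel$ is $O(h^3)$. So the normalizing rotation is $\mathrm{Id}+O(h^2)$, and its in-plane block is $\mathrm{Id}+O(h^3)$. Normalizing $y$ therefore changes $U$ by $O(h)$ in $H^1(D)$.

### Proof of Theorem 1

Part (a) follows from (28) with $\eta=0$, and from (13) with $K=m+1$ and $S=0$.

Part (c) follows from (28) by taking a maximizing sequence in (2) and a diagonal argument.

For (b), let $z_h$ be the pairs given by Proposition 8. With $S=0$, (13) gives $\mathcal I(z_h)\le m+Ch$ and $X^2\le Ch$. The $H^5$ bound gives a subsequence with $z_h\to z$ in $C^3(\overline\Omega)$, and then $\mathcal I(z)=m$. By (3) and (14), $U^h\rightharpoonup U_z$ in $H^1(D)$. The normalization passes to the limit, so $z\in\mathcal M$. Conversely, (14) and the $H^5$ bound show that $z_h\to z$ in $C^3$ whenever $U^h\rightharpoonup U_z$.

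The pairs $z_h$ do not depend on $S$, and $\mathcal I(z_h)\ge m$. So for every $S\in\mathcal S$, (13) gives
$$\liminf h^{-1}\big(E^h(y^h)-m\big)\ge\mathcal J_S(z).$$
Taking the supremum over $S$ proves (b).

Part (d), including attainment of the minimum, follows by applying (b) to almost minimizers and comparing with (c). $\square$

### Proof of Theorem 2

By Theorem 1, $h^{-1}(E^h(y^h)-m)\to\mathcal J(z)$. For each $S\in\mathcal S$, (13) gives
$$\limsup\frac1h\Big(\mathcal I(z_h)-m+c\,\big\|G^h-\hat A_{z_h}-\mathbb C^{-1}(T_0[z_h]+S)^h\big\|_2^2\Big)\le\mathcal J(z)-\mathcal J_S(z).$$
We have $T_0[z_h]\to T_0[z]$ in $L^2(\Pi)$. Also $\|T^h\|_2^2\le2h\|T\|_{L^2(\Pi)}^2$ for every $T$. Now let $T_0[z]+S\to T_z$ in $L^2(\Pi)$. The right side tends to zero by Lemma 7, which proves the first assertion.

Under the growth condition, $\mathcal I(z_h)-m=o(h)$ gives $\|A_{z_h}-A_z\|_2=o(h^{1/2})$. Finally, $\frac1{2h}\int_DQ^*(T_z^h)\to\mathcal B(z)$ by Lemma 7 and dominated convergence. $\square$

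## 5. Proof of Corollary 3

**The formula.** Here $(\hat A_z)_{\alpha3}=0$ and $\sigma_z=N+12tM$. Also $d'=t\ell+t^2\tilde\ell$ for a smooth field $\tilde\ell(x)$. By (9), $\int_\Omega N:\nabla\tilde\ell=0$. Hence
$$\int_D\sigma_z:\nabla d'=\int_\Omega M:\nabla\ell .$$

Again by (9), $g_z=12tM_{n\tau}\tau$. The form $Q_3(\mathcal D\eta)$ is the sum of $\mu|\nabla_{r,t}\eta_\tau|^2$ and a nonnegative form in the other two components of $\eta$. So (2) reduces to a scalar Neumann problem on the half-strip.

The odd Neumann eigenfunctions on $I$ are $\sqrt2\sin k\pi t$ with $k$ odd. In this orthonormal system, $12tM_{n\tau}$ has coefficients $g_k=\pm24\sqrt2\,M_{n\tau}/(k\pi)^2$. The optimal $k$-th mode decays like $e^{-k\pi r}$ and contributes $g_k^2/(2\mu k\pi)$. Thus
$$\mathcal B(z)=\frac{576}{\mu\pi^5}\sum_{k\text{ odd}}k^{-5}\int_{\partial\Omega}M_{n\tau}^2=\frac{558\,\zeta(5)}{\mu\pi^5}\int_{\partial\Omega}M_{n\tau}^2 .$$
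Since $M_{n\tau}=-\frac\mu6\,\tau\cdot(\nabla^2v+\operatorname{sym}\kappa_g)n$, the formula follows. The same series occurs in Saint-Venant's torsion problem for a thin rectangle.

**Sharpness.** Let $\Omega$ be the unit disc, $\epsilon_g=0$ and $\kappa_g=x\otimes x^\perp+x^\perp\otimes x$. Then $\operatorname{tr}\kappa_g=0$, $\operatorname{div}\kappa_g=4x^\perp$, and $\kappa_gn=\tau$ on $\partial\Omega$. So $\int_\Omega\kappa_g:\nabla^2v=0$ for all $v\in H^2$. It follows that
$$\mathcal I(z)=\frac{\pi\mu}{18}+\frac12\int_DQ_2(A_z-A_0).$$
Thus $\mathcal M=\{0\}$, and the growth condition of Theorem 2 holds. We obtain
$$\inf I_W^h=\frac{\pi\mu}{18}\,h^4-\frac{31\,\zeta(5)\,\mu}{\pi^4}\,h^5+o(h^5).$$
By Theorem 2, $\|G^h-\hat A_0\|_2$ has exact order $h^{1/2}$.

**Selection among minimizers.** Let $\kappa_g=0$ and $(\epsilon_g)_\parallel=\frac{b^2}2\,x\otimes x$ with $b$ large. Since $x\otimes x$ is not a symmetric gradient, states with affine $v$ have energy at least $cb^4$. The state $(0,b|x|^2/2)$ has energy $O(b^2)$. Hence every $(w,v)\in\mathcal M$ has $\nabla^2v\not\equiv0$. Fix one such pair. Then also $(w,-v)\in\mathcal M$.

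We have $\int M:\nabla^2v=-\frac1{12}\int Q_2(\nabla^2v)<0$. Choose the transverse entries of $\epsilon_g$ so that $\ell$ is smooth and close to $\nabla v$ in $H^1$. This does not change $\mathcal I$, and it makes $\int M:\nabla\ell<0$.

Under $v\mapsto-v$ the first term of $\mathcal J$ is odd and the second is even. So $\mathcal J(w,v)<\mathcal J(w,-v)$. By Theorem 1(d), the von Kármán minimizer $(w,-v)$ is not a limit of deformations that minimize $I^h_W$ up to $o(h^5)$. $\square$

## 6. Proof of Theorem 4

Put $\delta=h^{\gamma/2}$. The convergence in [12] is the following, up to rigid motions: $y^h\to(x,0)$ in $H^1(D)$, and $\delta^{-1}\int_I(y^h-(x,0))\,dt\to(0,0,v)$ in $H^1(\Omega)$. Compactness, the constraint and the lower bound are [12, Theorem 1.1], which holds for all $0<\gamma<2$. The quadratic forms there are half of ours.

It remains to construct a recovery sequence for each admissible $v\in H^2$. The point is that a purely in-plane second-order correction leaves a metric error of order $\delta^4$, with no cubic term.

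**The midsurface.** We have $\operatorname{curl}^T\operatorname{curl}(\nabla v\otimes\nabla v)=-2\det\nabla^2v$. So the constraint gives $w$ with
$$\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v=\operatorname{sym}(\epsilon_g)_\parallel .$$
Second derivatives of $w$ are linear combinations of first derivatives of $\operatorname{sym}\nabla w$. Hence $w\in W^{2,q}$ for all $q<2$.

Extend $w$ and $v$ to $\mathbb R^2$ and mollify at scale $h$, obtaining $w_h$ and $v_h$. Then $v_h\to v$ in $H^2$ and $\|\nabla w_h\|_4\le C$. Sobolev embedding and standard mollifier estimates give, for every $a>0$,
$$\|\nabla w_h-\nabla w\|_2+\|\nabla v_h\otimes\nabla v_h-\nabla v\otimes\nabla v\|_2\le C_ah^{1-a},$$
$$\|\nabla(w_h,v_h)\|_\infty+\|\nabla^2w_h\|_2+h\|\nabla^2(w_h,v_h)\|_\infty\le C_ah^{-a}.$$
Fix $a<\gamma/2$, so that $\delta h^{-a}\to0$.

Let $\Phi=(x+\delta^2w_h,\ \delta v_h)$. Write $a_0=\mathrm{Id}+\delta^2\epsilon_g=(B\,|\,b_0)$, where $B$ is $3\times2$. The metric error $\mathcal E=\nabla\Phi^T\nabla\Phi-B^TB$ satisfies
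$$\|\mathcal E\|_2\le C(\delta^2h^{1-a}+\delta^4)=o(\delta h).\tag{29}$$
Here we used $\delta^3=o(h)$, which is the hypothesis $\gamma>2/3$.

**The director.** Let $n_0$ and $n_\Phi$ be the upward unit normals to the ranges of $B$ and $\nabla\Phi$. Decompose $b_0=B\beta+\alpha n_0$. Then $\beta$ and $\alpha-1$ are $O(\delta^2)$ in $C^1$. Set
$$b=\nabla\Phi\,\beta+\alpha n_\Phi,\qquad Z=(\nabla\Phi\,|\,b).$$
Comparing inner products of columns gives
$$|Z^TZ-a_0^Ta_0|\le C|\mathcal E|.\tag{30}$$
The mollifier estimates show that $Z\to\mathrm{Id}$ uniformly, that $h\|\nabla b\|_\infty\to0$, and that $\delta^{-1}\nabla^2\Phi\to(0,0,\nabla^2v)$ in $L^2$. Since $n_\Phi$ is a smooth function of $\nabla\Phi$, the chain rule gives $\delta^{-1}\nabla b\to-\nabla^2v$ in $L^2$.

**The energy.** For $e\in C_c^\infty(\Omega;\mathbb R^3)$ put
$$y^h=\Phi+ht\,b+\tfrac12\delta h^2t^2e .$$
These deformations converge to $v$ in the required sense. Moreover
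$$\nabla_hy^h=Z+\delta ht\,(\delta^{-1}\nabla b\,|\,e)+O(\delta h^2),$$
so $F=\nabla_hy^h(a^h)^{-1}\to\mathrm{Id}$ uniformly. By (29) and (30),
$$\frac{F^TF-\mathrm{Id}}{2\delta h}\to t\operatorname{sym}\big(-\nabla^2v-\kappa_g+e\otimes e_3\big)\quad\text{in }L^2(D).$$
Taylor expansion of $W$ at $\mathrm{Id}$ gives
$$h^{-2-\gamma}\int_DW(F)\to\frac1{24}\int_\Omega Q_3\big(-\nabla^2v-\kappa_g+e\otimes e_3\big).$$
By density of $C_c^\infty$ in $L^2$, the infimum of the right side over $e$ is $\frac1{24}\int_\Omega Q_2(\nabla^2v+\operatorname{sym}(\kappa_g)_\parallel)$. A diagonal argument completes the proof. $\square$

## References

1. G. Anzellotti, S. Baldo, *Asymptotic development by Γ-convergence*, Appl. Math. Optim. 27 (1993).
2. D. N. Arnold, R. S. Falk, *Asymptotic analysis of the boundary layer for the Reissner–Mindlin plate model*, SIAM J. Math. Anal. 27 (1996).
3. P. G. Ciarlet, P. Ciarlet Jr., *Another approach to linearized elasticity and a new proof of Korn's inequality*, Math. Models Methods Appl. Sci. 15 (2005).
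4. M. Cicalese, G. P. Leonardi, *A selection principle for the sharp quantitative isoperimetric inequality*, Arch. Ration. Mech. Anal. 206 (2012).
5. M. Dauge, I. Gruais, A. Rössle, *The influence of lateral boundary conditions on the asymptotics in thin elastic plates*, SIAM J. Math. Anal. 31 (1999/2000).
6. M. de Benito Delgado, B. Schmidt, *A hierarchy of multilayered plate models*, arXiv:1905.11292.
7. K. O. Friedrichs, R. F. Dressler, *A boundary-layer theory for elastic plates*, Comm. Pure Appl. Math. 14 (1961).
8. G. Friesecke, R. D. James, S. Müller, *A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence*, Arch. Ration. Mech. Anal. 180 (2006).
9. S. Jiménez Bolaños, M. Lewicka, *Dimension reduction for thin films prestrained by shallow curvature*, arXiv:2010.07672.
10. M. Lewicka, D. Lučić, *Dimension reduction for thin films with transversally varying prestrain: the oscillatory and the non-oscillatory case*, arXiv:1807.02060.
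11. M. Lewicka, L. Mahadevan, M. R. Pakzad, *The von Kármán equations for plates with residual strain*, arXiv:1002.2252; published as *The Föppl–von Kármán equations for plates with incompatible strains*, Proc. R. Soc. A 467 (2011).
12. M. Lewicka, P. Ochoa, M. R. Pakzad, *Variational models for prestrained plates with Monge–Ampère constraint*, Differential Integral Equations (2015), arXiv:1404.3298.
13. H. Li, *On the Föppl–von Kármán theory for elastic prestrained films with varying thickness*, arXiv:2411.02777; *The incompressible von Kármán theory for thin prestrained plates*, arXiv:2411.02786.
14. R. Monneau, *Justification de la théorie non linéaire de Kirchhoff–Love, comme application d'une nouvelle méthode d'inversion singulière*, C. R. Math. 334 (2002).
15. D. Morgenstern, *Herleitung der Plattentheorie aus der dreidimensionalen Elastizitätstheorie*, Arch. Ration. Mech. Anal. 4 (1959).
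16. J. Nečas, *Direct Methods in the Theory of Elliptic Equations*, Springer, 2012.
17. D. Padilla-Garza, *Dimension reduction through Gamma convergence for general prestrained thin elastic sheets*, arXiv:2002.07018.
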